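\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{defi}[Thm]{Definition}
\newtheorem{lem}[Thm]{Lemma}

\title[A short proof of Kwapie\'{n}'s theorem]{A short proof of Kwapie\'{n}'s theorem on bounded mean zero functions, with the sharp constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kwapie\'{n}'s theorem states that a mean zero function $f\in L_\infty[0,1]$ has the form $g\circ T-g$, with $g$ bounded and $T$ an invertible measure preserving transformation. Ber, Borst and Sukochev proved it with the estimate $\|g\|_\infty\leq(1+\epsilon)\|f\|_\infty$. We give a short and elementary proof, modelled on the Euclidean algorithm, which treats all $f$ in the same way. It yields the estimate $\|g\|_\infty\leq\|f\|_\infty$, in which the constant cannot be lowered.
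\end{abstract}
\maketitle

\section*{Introduction}

The purpose of this note is to give a short proof of the following form of Kwapie\'{n}'s theorem.

\begin{Thm}\label{main}
For every real-valued mean zero $f\in L_\infty[0,1]$ there are a measure preserving transformation mod0 $T$ of $[0,1]$ and a function $g\in L_\infty[0,1]$ such that $f=g\circ T-g$ and
\[
\|g\|_\infty\leq\tfrac12\big(\|f^+\|_\infty+\|f^-\|_\infty\big)\leq\|f\|_\infty .
\]
\end{Thm}

The existence of a bounded $g$ was announced by Kwapie\'{n} \cite{Kwapien}, whose argument covers continuous $f$. The general case is due to Adams and Rosenblatt \cite{AR1} (see also \cite{AR2}) and to Ber, Borst and Sukochev \cite{BBS}. The main theorem of \cite{BBS} gives $\|g\|_\infty\leq(1+\epsilon)\|f\|_\infty$ for any prescribed $\epsilon>0$, and it is extended to vector-valued functions in \cite{BBBS}. Theorem \ref{main} contains the main theorem of \cite{BBS}. We have not found the estimate with $\epsilon=0$ in the literature.

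One example shows both where the difficulty lies and why the estimate is sharp. Let $\alpha\in(0,1)$ be irrational and let $f=(1-\alpha)\chi_{[0,\alpha)}-\alpha\chi_{[\alpha,1]}$. It is this function that defeats Kwapie\'{n}'s construction, see \cite{BBS}. No nonempty finite sum of its values vanishes, so the equation cannot be solved by a transformation with finite orbits. Moreover, by a classical argument (compare \cite{Halasz}), any solution satisfies $g\circ T\equiv g-\alpha \pmod 1$. The distribution of $g$ modulo $1$ is then invariant under an irrational rotation, hence uniform, and so $\|g\|_\infty\geq\frac12$. This matches the first bound in Theorem \ref{main}. Letting $\alpha\to\frac12$, we see that $\|f\|_\infty$ cannot be replaced there by $c\|f\|_\infty$ with $c<1$.

Although the values of this function never cancel exactly, the Euclidean algorithm produces smaller and smaller sums of them, by repeatedly adding a positive sum to a negative one. We do the same for an arbitrary $f$. We cut $[0,1]$ into finite chains of points and join chains on which the sums of $f$ have opposite signs. The mean zero condition guarantees that there are always enough chains to join.

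The note is arranged as follows. Section \ref{sec:prelim} collects the standard facts that we use. In Section \ref{sec:bounded} we show that joining chains halves their sums, and iterate this to obtain a solution with $g$ bounded. In Section \ref{sec:final} we improve any bounded solution to one satisfying the sharp estimate, by reordering finite pieces of its orbits.

The closest earlier arguments are those of \cite[Section 12]{AR1}, \cite[Section 3]{AR2} and \cite[Section 8]{BBBS}. Towers with small total sums and bounded partial sums, and their iteration, come from there, and building $g$ from geometrically decreasing corrections goes back to \cite{Kwapien}. Greedy ordering of real numbers is used in \cite{AR2} and \cite{BBS}. Our contribution is the way the towers are obtained (Lemma \ref{halving}) and the observation that the norm estimate can be arranged afterwards (Lemma \ref{reorder}). As a result, we need no separate treatment of step functions, no approximation of $f$, no Cantor sets, and not Kwapie\'{n}'s lemma on rearranging matrices.

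\section{Preliminaries}\label{sec:prelim}

Lebesgue measure is denoted by $\lambda$. All sets and functions are measurable, and statements about them hold up to null sets. This causes no harm, because each construction involves only countably many measure preserving maps.

\begin{defi}
An isomorphism between sets $A,B\subseteq[0,1]$ is a bijection from $A$ onto $B$, after null sets are removed, which together with its inverse is measurable and preserves $\lambda$. A measure preserving transformation mod0 of $[0,1]$, or automorphism for short, is an isomorphism of $[0,1]$ onto itself.
\end{defi}

We rely on two textbook results, see \cite[Chapter 9]{Bogachev} and \cite[Theorem 1.4]{Walters} respectively.

\begin{Thm}\label{iso}
Subsets of $[0,1]$ of equal measure are isomorphic. Consequently, if $\lambda(A)\leq\lambda(B)$, then $A$ is isomorphic to a subset of $B$.
\end{Thm}

\begin{Thm}[Poincar\'{e} recurrence]\label{recurrence}
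If $T$ is an automorphism and $Y\subseteq[0,1]$, then almost every point of $Y$ returns to $Y$ infinitely often, both under $T$ and under $T^{-1}$.
\end{Thm}

The next lemma is the one-dimensional Steinitz lemma with an arbitrary starting point.

\begin{lem}\label{greedy}
Let $a,b>0$ and $c_1,\dots,c_h\in[-b,a]$. If $t$ and $t+c_1+\dots+c_h$ lie in $[0,a+b]$, then the $c_i$ can be reordered so that $t+c_1+\dots+c_i\in[0,a+b]$ for every $i$.
\end{lem}

\begin{proof}
Start from $t$ and add the terms one at a time. While both positive and negative terms remain, add a positive one if the current total is at most $b$, and a negative one otherwise. This keeps the total in $[0,a+b]$. After that, the total moves monotonically to its final value, which lies in the same interval.
\end{proof}

\section{Theorem \ref{main} without the sharp estimate}\label{sec:bounded}

Throughout this section $f\in L_\infty[0,1]$ is real-valued, mean zero and not identically zero. We prove the following.

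\begin{Thm}\label{bounded}
There are an automorphism $T$ and a function $g\in L_\infty[0,1]$ such that $f=g\circ T-g$.
\end{Thm}

\subsection{Systems of chains}

A \emph{system of chains} is an isomorphism $S\colon[0,1]\setminus E\to[0,1]\setminus B$, for some sets $B$ and $E$, such that $[0,1]$ is the disjoint union of finite \emph{chains}
\[
x,\ Sx,\ \dots,\ S^{h-1}x,\qquad x\in B,\quad S^{h-1}x\in E,\quad h=h(x)\geq1 .
\]
Thus $B$ consists of the beginnings of the chains and $E$ of their ends. The \emph{measure} of a family of chains is the measure of the set of their beginnings. Since $S$ preserves $\lambda$, this is also the measure of the set of their ends. In particular $\lambda(B)=\lambda(E)$.

The \emph{weight} of the chain beginning at $x$ is $w(x)=\sum_{j<h(x)}f(S^jx)$. The sets $S^j\{h=n\}$, $0\leq j<n$, partition $[0,1]$, and therefore
\begin{equation}\label{mean}
\int_B w\,d\lambda=\int_0^1 f\,d\lambda=0 .
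\end{equation}
Define $g_S$ on $[0,1]$ by $g_S(S^ix)=\sum_{j<i}f(S^jx)$ for $x\in B$ and $0\leq i<h(x)$. Then
\begin{equation}\label{partial}
g_S=0\ \text{ on } B,\qquad
g_S(y)+f(y)=
\begin{cases}
g_S(Sy), & y\notin E,\\
\text{the weight of the chain ending at } y, & y\in E.
\end{cases}
\end{equation}

We use a single operation. Let $\mathcal A$ and $\mathcal C$ be disjoint families of chains, the measure of $\mathcal A$ being at most that of $\mathcal C$. By Theorem \ref{iso}, we can extend $S$ by an isomorphism from the ends of $\mathcal A$ onto a subset of the beginnings of $\mathcal C$. The result is again a system of chains, and we say that we have \emph{appended} a chain from $\mathcal C$ to each chain from $\mathcal A$. The weights of two joined chains add up. The function $g_S$ changes only on the appended chain, where the weight of the receiving chain is added to it.

\subsection{Halving the weights}

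\begin{lem}\label{halving}
Let $m>0$ and let $S$ be a system of chains with weights in $[-2m,2m]$. Then $S$ extends to a system of chains $S'$ with weights in $[-m,m]$ such that $\|g_{S'}-g_S\|_\infty\leq4m$.
\end{lem}

\begin{proof}
Changing the sign of $f$ if necessary, we may assume that $\lambda\{w<-m\}\leq\lambda\{w>m\}$. As a first step, append a chain of weight greater than $m$ to each chain of weight less than $-m$. The joined chains have weights in $(-m,m)$, so all weights now lie in $[-m,2m]$.

We continue in rounds $k=1,2,\dots$. Suppose that at the start of round $k$ the current weights $w$ lie in $[-m,2m]$, and put $A_k=\{w>m\}$ and $N_k=\{w<0\}$. By \eqref{mean},
\[
m\lambda(A_k)\leq\int w^+\,d\lambda=\int w^-\,d\lambda\leq m\lambda(N_k).
\]
So we can append a chain of negative weight to each chain of weight greater than $m$, and this is round $k$. The joined chains have weights in $(0,2m]$. Hence all weights stay in $[-m,2m]$, and
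\[
A_{k+1}\subseteq A_k,\qquad \lambda(N_{k+1})=\lambda(N_k)-\lambda(A_k).
\]
It follows that $\sum_k\lambda(A_k)\leq1$, so $\bigcap_kA_k$ is null. Thus almost every chain beginning in $A_1$ grows during finitely many rounds only. It then has weight in $(0,m]$ and is never touched again. Every other chain is either appended to one of these or never touched. The union $S'$ of all the extensions is therefore a system of chains with weights in $[-m,m]$.

A given point lies in an appended chain at most once in the first step. It does so at most once in all the rounds together, because from then on its chain has positive weight. Each of these two events changes the value of $g_S$ at the point by at most $2m$.
\end{proof}

\subsection{Proof of Theorem \ref{bounded}}

Put $M=\|f\|_\infty$. Let $S_0$ be the empty map, whose chains are single points, so that $g_{S_0}=0$ and the weights are the values of $f$. Lemma \ref{halving} gives successive extensions $S_1,S_2,\dots$ such that, with $g_n=g_{S_n}$,
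\[
\text{the weights of $S_n$ lie in } [-2^{-n}M,2^{-n}M],\qquad \|g_{n+1}-g_n\|_\infty\leq2^{1-n}M .
\]
Hence $g_n$ converges in $L_\infty[0,1]$ to some $g$.

The sets $B_n$ and $E_n$ of beginnings and ends of $S_n$ decrease to sets $B$ and $E$ of equal measure. The union of the maps $S_n$ is an isomorphism from $[0,1]\setminus E$ onto $[0,1]\setminus B$. Extend it to an automorphism $T$ by any isomorphism from $E$ onto $B$. We now apply \eqref{partial}. If $y\notin E$, then $g_n(Ty)=g_n(y)+f(y)$ for all large $n$. If $y\in E$, then $g_n(Ty)=0$ and $|g_n(y)+f(y)|\leq2^{-n}M$ for all $n$. In both cases $g(Ty)=g(y)+f(y)$ in the limit. \qed

\section{Obtaining the sharp estimate}\label{sec:final}

It remains to show that a bounded solution can always be improved.

\begin{lem}\label{reorder}
Let $a,b>0$ and let $f$ take values in $[-b,a]$. Suppose that $f=g\circ T-g$ for an automorphism $T$ and a bounded function $g$. Then $f\circ R=G\circ T-G$ for some automorphism $R$ and some function $G$ with values in $[0,a+b]$.
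\end{lem}

\begin{proof}
Subtracting from $g$ the $T$-invariant function $\inf_{k\in\ZZ}g\circ T^k$, we may assume that $g$ has infimum $0$ on every orbit. Then every orbit meets $Y=\{0\leq g\leq a+b\}$. By Theorem \ref{recurrence}, $[0,1]$ is the disjoint union of the finite segments
\[
y,\ Ty,\ \dots,\ T^{h-1}y\qquad(y\in Y),
\]
where $h=h(y)$ is the first return time of $y$ to $Y$.

Both $g(y)$ and $g(y)+\sum_{j<h}f(T^jy)=g(T^hy)$ lie in $[0,a+b]$. By Lemma \ref{greedy}, there is a permutation $\sigma$ of $\{0,\dots,h-1\}$ for which all the numbers
\[
t_i=g(y)+\sum_{j<i}f(T^{\sigma(j)}y),\qquad 0\leq i\leq h,
\]
lie in $[0,a+b]$. Take the lexicographically first such $\sigma$, and put
\[
R(T^iy)=T^{\sigma(i)}y,\qquad G(T^iy)=t_i\qquad(0\leq i<h).
\]
There are countably many pairs $(h,\sigma)$, and each occurs on a measurable set of points $y$. So $G$ is measurable, and $R$ is a bijection which agrees with a power of $T$ on each of countably many measurable pieces. Hence $R$ is an automorphism.

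Since $G=g$ on $Y$, we also have $G(T^hy)=g(T^hy)=t_h$. Therefore
\[
G(T^{i+1}y)-G(T^iy)=t_{i+1}-t_i=f(RT^iy)\qquad(0\leq i<h),
\]
which is the required identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $f=0$, take $g=0$ and any $T$. Otherwise $a=\|f^+\|_\infty$ and $b=\|f^-\|_\infty$ are both positive. Theorem \ref{bounded} and Lemma \ref{reorder} give automorphisms $T,R$ and a function $G$ with $0\leq G\leq a+b$ such that $f\circ R=G\circ T-G$. Put
\[
\widetilde T=R\circ T\circ R^{-1},\qquad \widetilde g=G\circ R^{-1}-\tfrac12(a+b).
\]
Then $f=\widetilde g\circ\widetilde T-\widetilde g$ and $\|\widetilde g\|_\infty\leq\frac12(a+b)\leq\|f\|_\infty$.
\end{proof}

We remark that $\widetilde T$ is conjugate to $T$. Adams and Rosenblatt \cite{AR1} show that Theorem \ref{bounded} holds with an ergodic $T$. Applying Lemma \ref{reorder} to their solution shows that $T$ can be taken ergodic in Theorem \ref{main} as well.

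\end{document}
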